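# Wide electron slabs without alloy scattering by polarization bulk doping in bent GaN membranes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show theoretically that polarization bulk doping does not require an alloy. Bending a *c*-plane membrane of pure GaN to a radius $R$ fills it with a uniform donor-like bound charge, $10^{18}\,\mathrm{cm^{-3}}$ at $R=5\ \mu$m. This charge holds a wide electron slab that does not freeze out. Within Boltzmann theory we derive a lower bound on the residual mobility of the slab, and an upper bound for Ga-rich graded AlGaN slabs of the same density and width. For an 82 nm slab with $8\times10^{12}$ electrons/cm², $10^{16}$ charged impurities/cm³ and $10^{13}$ random charges/cm² on each face, the lower bound is $3.4\times10^4\ \mathrm{cm^2/V\,s}$. This is eleven times the mobility measured in graded AlGaN, and more than four times what an otherwise perfect graded layer could reach.

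---

A method of doping is limited by the disorder that it brings with it. Shallow donors scatter the electrons they release. Modulation doping moves the donors away, with large gains in two-dimensional electron gases [1]. Parabolic AlGaAs wells extend that idea to a three-dimensional electron slab (3DES), but they place the electrons in an alloy [2].

The polar III-V nitrides offer a second route. Jena *et al.* [3] graded GaN into AlGaN and obtained 3DESs bound by the polarization charge alone, with mobilities up to 2605 cm²/V s at 30 K. The method has since been extended to holes [4], to densities near $10^{20}\,\mathrm{cm^{-3}}$ [5], and to densities near $10^{17}\,\mathrm{cm^{-3}}$ with a peak room-temperature mobility of 900 cm²/V s [6]. The highest residual mobility that we know of in such a wide slab remains about 3000 cm²/V s [7]. Magnetotransport and later studies traced this limit to alloy scattering [7–9]. Ordered AlN/GaN superlattices have been proposed as a way to remove alloy disorder [10], at the price of monolayer control of the growth.

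Here we keep the polarization gradient and discard the alloy, by grading the strain. That inhomogeneous piezoelectric polarization carries charge is well known. Majidi *et al.* [11] treated the coupling of bending, polarization and space charge in self-curling nanoribbons, and Gao and Wang [12] treated the screening of bent nanowires by donor electrons. What we add is the use of this charge to form a wide degenerate slab in an undoped binary crystal, and two transport bounds which show that this slab outperforms the graded alloy. The work is theoretical, and the numbers for the proposed structures are evaluated from the formulas below.

Consider a dislocation-free wurtzite membrane of thickness $h$, with $z$ along [0001]. Let its strain $S_i$ (Voigt notation) depend only on $z$. The compatibility relation

$$\partial_z^2S_1+\partial_1^2S_3=\partial_1\partial_zS_5$$

then gives $S_1''=0$, and likewise $S_2''=0$. The slopes $S_1'$ and $S_2'$ are the curvatures of the membrane, so

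$$S_1+S_2=\text{const}+Kz,\qquad K=1/R_1+1/R_2 ,$$

with $K>0$ when the Ga face is convex. Bending is therefore the only laterally uniform way to grade the in-plane strain of a perfect crystal. For a cylinder, $K=1/R$.

We work to first order in $h/R$. The normal stress vanishes, so $C_{13}(S_1+S_2)+C_{33}S_3=e_{33}F$, where $F$ is the electric field along $z$. The electric flux per undeformed area is

$$D=P_{sp}+e_{31}(S_1+S_2)+e_{33}S_3+\epsilon_{33}F ,$$

where $e_{31}$ is the *proper* piezoelectric constant [13]. Eliminating $S_3$ gives

$$D=P_{sp}-\beta(S_1+S_2)+\epsilon F,\qquad \beta=e_{33}\frac{C_{13}}{C_{33}}-e_{31},\qquad \epsilon=\epsilon_{33}+\frac{e_{33}^2}{C_{33}} .$$

For an electron density $n(z)$, Gauss's law $D'=-en$ becomes

$$\epsilon F'=e\,(n_0-n),\qquad n_0=\frac{\beta K}{e}. \tag{1}$$

The curvature thus acts as a uniform, fully ionized donor density $n_0$.

The spontaneous polarization drops out of Eq. (1), as can be checked in the laboratory frame. There one uses the improper constant $e_{31}-P_{sp}$, and the cylindrical divergence supplies a term $P_{sp}/R$ that cancels the difference. Flexoelectric polarization is constant across the membrane and adds no volume charge at this order.

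For GaN we take $e_{31}=-0.551$ and $e_{33}=1.020$ C/m² [14], $C_{13}=106$ and $C_{33}=398$ GPa [15], and $\epsilon_{33}=10.4\,\epsilon_0$. Then $\beta=0.82$ C/m², $\epsilon=10.7\,\epsilon_0$, and

$$n_0=5.1\times10^{18}\ \mathrm{cm^{-3}}\times(1\ \mu\mathrm{m}/R).$$

As in the graded alloy, the electrons come from surface states [3,16]. Let these pin the Fermi level at an energy $\phi$ below the conduction band on both faces, and put $U(z)=E_F-E_c(z)$. The deformation potential of the bending strain is linear in $z$ and does not enter $U''$. We neglect that of the field-induced strain, which is about 1 meV. In the Thomas–Fermi description, appropriate to a slab many subbands wide,

$$U''=\frac{e^2}{\epsilon}\,[\,n(U)-n_0\,],\qquad U(\pm h/2)=-\phi . \tag{2}$$

Here $n(U)$ is the increasing density function of the Fermi gas. Define $U_0$ by $n(U_0)=n_0$.

The sheet density $N_s$ follows without solving Eq. (2). A maximum of $U$ above $U_0$ would have $U''>0$, so $U\le U_0$ and $n\le n_0$ everywhere. Multiply Eq. (2) by $U'$ and integrate from either face to the maximum $U_m$:

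$$\frac{\epsilon}{2e^2}U'^2\Big|_{\rm face}=\int_{-\phi}^{U_m}(n_0-n)\,dU\le\int_{-\phi}^{U_0}(n_0-n)\,dU=n_0(\phi+f)+p(-\phi).$$

In the last step $p(U)=\int_{-\infty}^U n\,dU$ is the pressure of the gas, and $f=U_0-p(U_0)/n_0$ is its free energy per electron. The term $p(-\phi)\propto e^{-\phi/k_BT}$ is negligible, and it vanishes at $T=0$.

Free energy decreases with temperature, so $f\le\frac35E_0$, where $E_0=\hbar^2k_F^2/2m$ and $k_F=(3\pi^2n_0)^{1/3}$. Integrating Eq. (2) across the membrane now yields

$$N_s\ge n_0d,\qquad d=h-2w,\qquad w=\left[\frac{2\epsilon\,(\phi+\frac35E_0)}{e^2n_0}\right]^{1/2}. \tag{3}$$

The same bound holds from $T=0$ to room temperature, so the slab cannot freeze out.

At low temperature, linearizing Eq. (2) about $U_0$ shows that $n$ approaches $n_0$ exponentially, over the screening length $\lambda=(2\epsilon E_0/3e^2n_0)^{1/2}\approx3$ nm. For $d\gg\lambda$, Eq. (3) is therefore an equality up to exponentially small terms. The result is a flat slab of width $d$, separated from each face by a depletion layer of width $w$.

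We turn to the residual ($T\to0$) mobility. We use the Boltzmann equation for an isotropic parabolic band, with two sources of disorder:

- a density $N_i$ of independent, singly charged impurities in the crystal;
- a sheet density $N_d$ of frozen, uncorrelated unit charges on each face.

We take $N_i\ll n_0$ and treat the dielectric as isotropic. Corrections of relative order $\lambda/d$ and $1/k_Fd$ are dropped.

For a field along the in-plane direction 1, the linearized equation is

$$\mathcal L\psi+\mathcal C\psi=v_1 .$$

Here $\mathcal L$ generates the collisionless motion in the confining potential, and $\mathcal C$ is the collision operator. Let $(\cdot,\cdot)$ be the inner product over $z$ and $\mathbf k$ with weight $-\partial f_0/\partial E$, where $f_0$ is the Fermi function. The sheet conductance is $e^2(v_1,\psi)$, and $(v_1,v_1)=N_s/m$.

The operator $\mathcal C$ is symmetric and non-negative, while $\mathcal L$ is antisymmetric with $\mathcal Lv_1=0$. Taking the product of the equation with $\psi$ and with $v_1$ gives

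$$(\psi,\mathcal C\psi)=(v_1,\psi),\qquad (v_1,\mathcal C\psi)=(v_1,v_1).$$

The Cauchy–Schwarz inequality then gives $(v_1,v_1)^2\le(v_1,\mathcal Cv_1)(v_1,\psi)$, that is,

$$\mu\ge\frac{e}{m\Gamma},\qquad \Gamma=\frac{(v_1,\mathcal Cv_1)}{(v_1,v_1)} . \tag{4}$$

This is Kohler's variational bound [17], here for any ratio of mean free path to slab width. The rate $\Gamma$ is additive over scattering mechanisms. Electron–electron collisions conserve momentum and contribute nothing to it.

The impurities contribute $\Gamma_i=N_iv_F\sigma_{tr}$, with

$$\sigma_{tr}=\frac{4\pi}{k_F^2}\sum_{l\ge0}(l+1)\sin^2(\delta_l-\delta_{l+1}) .$$

At these densities $k_F$ is comparable to the inverse Bohr radius, so we avoid the Born approximation. We assume only that the screened potential of each center is spherical and of one sign, as it is in Thomas–Fermi screening. Its phase shifts then share a sign, which we may take to be positive.

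The Friedel sum rule [18] for a unit charge reads $\sum_l(2l+1)\delta_l=\pi/2$. Every $\delta_l$ therefore lies in $[0,\pi/2]$, and $\sin^2(\delta_l-\delta_{l+1})\le\sin^2\delta_l+\sin^2\delta_{l+1}$. Put $\theta=\pi/2-\delta_0=\sum_{l\ge1}(2l+1)\delta_l$. Then

$$\frac{k_F^2\sigma_{tr}}{4\pi}\le\sum_{l\ge0}(2l+1)\sin^2\delta_l\le\cos^2\theta+\frac13\sum_{l\ge1}[(2l+1)\delta_l]^2\le\cos^2\theta+\frac{\theta^2}{3}\le1 ,$$

where the last step uses $\sin\theta\ge2\theta/\pi$. Hence, for donors and acceptors alike,

$$\Gamma_i\le 4\pi N_iv_F/k_F^2 . \tag{5}$$

The surface charges act differently. Only their Fourier components with $q\lesssim1/w$ reach the slab, and for $\lambda\ll w$ the slab responds to these as a grounded conductor. Since Eq. (2) is invariant under translation in $z$, the response is a local shift $\eta$ of the whole edge profile. The induced sheet charge has magnitude $en_0\eta$.

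Take a surface charge $\sigma_q$ at $z'=0$, with the conductor at $z'=w$. The potential is $A\sinh q(w-z')$ between them, and $A\sinh(qw)\,e^{qz'}$ outside, where the permittivity is $\epsilon_{out}$. Matching at $z'=0$ gives

$$en_0|\eta_q|=\frac{|\sigma_q|}{\cosh qw+(\epsilon_{out}/\epsilon)\sinh qw}\le\frac{|\sigma_q|}{\cosh qw}.$$

Uncorrelated charges have the power spectrum $e^2N_d$. The mean square slope of the edge therefore satisfies

$$\langle(\partial_1\eta)^2\rangle\le\frac{N_d}{4\pi n_0^2}\int_0^\infty\frac{q^3\,dq}{\cosh^2qw}=\frac{9\zeta(3)}{32\pi}\frac{N_d}{n_0^2w^4}\equiv s^2 . \tag{6}$$

For $k_Fw\gg1$ the edge is a gently tilted mirror. An electron moving in the edge potential $V(z-\eta)$ feels a lateral force $V'\partial_1\eta$. One reflection thus changes $v_1$ by an amount of magnitude $2|v_z\,\partial_1\eta|$, whatever the shape of $V$.

Let $c=|v_z|/v_F$, which is uniformly distributed on $[0,1]$. An electron strikes one or other edge at the rate $v_Fc/d$. The form $(v_1,\mathcal Cv_1)$ is half the rate of growth of the mean square change in $v_1$. To leading order in $s^2$ and $\lambda/w$, the edges therefore contribute

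$$\Gamma_e\le\frac{3}{v_F^2}\cdot\frac12\int_0^1\frac{v_Fc}{d}\,(2v_Fc)^2s^2\,dc=\frac{3v_Fs^2}{2d}. \tag{7}$$

This has the form of the wall friction of nuclear physics [19]. Size-effect scattering in parabolic wells was considered earlier in Ref. [20].

Equations (4)–(7) give the lower bound for the bent membrane:

$$\boxed{\ \mu_{\rm bent}\ \ge\ \frac{e}{\hbar k_F}\left[\frac{4\pi N_i}{k_F^2}+\frac{3s^2}{2d}\right]^{-1}.\ } \tag{8}$$

To see whether a better graded alloy could match this, we need a bound in the opposite direction. The customary spatial average of the alloy scattering rate [7] does not provide one. By Eq. (4) it underestimates the mobility, because electrons that graze the Ga-rich edge travel unusually far.

We grant the graded layer perfect purity and specular edges, and use the accepted isotropic alloy rate [7],

$$\gamma=\frac{v_F\,x(1-x)}{\ell_*},\qquad \ell_*=\frac{\pi\hbar^4}{m^2V_0^2\Omega}.$$

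Here $x$ is the Al fraction and $\Omega=0.0228$ nm³ is the volume per cation. With the measured $V_0=1.8$ eV and $m=0.2m_0$, we have $\ell_*=6.2$ nm.

Let the slab occupy $0<z<d$ with $x\le1/2$, and let the polarization change with composition at a rate of at most $\kappa$. A uniform density $n_0$ requires $dx/dz\ge en_0/\kappa$. Hence $x\ge x_0z/d$, with $x_0=en_0d/\kappa$, and so

$$\gamma(z)\ge az,\qquad a=\frac{2v_F}{\bar\ell d},\qquad \bar\ell=\frac{2\ell_*}{x_0(1-x_0)} .$$

For isotropic scattering the Boltzmann solution is $\psi=v_1\tau$. Here $\tau=\int_0^\infty dt\,\exp(-\int_0^t\gamma\,dt')$, evaluated along the incoming trajectory. Lowering $\gamma$ increases $\tau$, so for an upper bound we may set $\gamma=az$.

Put $u=|v_z|$, and let $\tau_e$ and $\tau_o$ be the parts of $\tau$ that are even and odd in $v_z$. They obey

$$u\tau_o'+\gamma\tau_e=1,\qquad u\tau_e'+\gamma\tau_o=0,\qquad \tau_o(0)=\tau_o(d)=0 .$$

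These equations say that $g=u\tau_o$ is a stationary point, and hence the minimum, of the convex functional

$$J[g]=\int_0^d\left[\frac{(1-g')^2}{\gamma}+\frac{\gamma g^2}{u^2}\right]dz,\qquad g(0)=g(d)=0 .$$

The minimum value is $\int\gamma(\tau_e^2+\tau_o^2)\,dz$, which equals $\int\tau_e\,dz$ after an integration by parts.

As a trial function take $g=z(1-z/b)$ for $z<b$, and $g=0$ beyond. This gives

$$\int_0^d\tau_e\,dz\le\frac1a\left[2+\ln\frac db+\frac{a^2b^4}{60u^2}\right].$$

Choose $b^2=\min(d^2,\sqrt{15}\,u/a)$, so that the last term in the bracket is at most $1/4$. With $\ln_+y=\max(\ln y,0)$ and $c=u/v_F$,

$$\frac1d\int_0^d\tau_e\,dz\le\frac{\bar\ell}{v_F}\left[\frac98+\frac14\ln_+\frac{2d}{\sqrt{15}\,\bar\ell}+\frac14\ln\frac1c\right].$$

The mobility is $e/m$ times the average of the left side with the weight $\frac32(1-c^2)$. Under this weight $\langle\ln(1/c)\rangle=4/3$. The upper bound for the graded alloy is therefore

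$$\boxed{\ \mu_{\rm graded}\ \le\ \frac{e\bar\ell}{\hbar k_F}\left[\frac{35}{24}+\frac14\ln_+\frac{2d}{\sqrt{15}\,\bar\ell}\right].\ } \tag{9}$$

Table I compares Eqs. (8) and (9) for four structures. The inputs are as follows.

- We take $\phi=1$ eV, as in Ref. [6].
- The value $N_i=10^{16}\,\mathrm{cm^{-3}}$ slightly exceeds the total donor and acceptor content measured in free-standing GaN two decades ago [21]. The value $2\times10^{15}\,\mathrm{cm^{-3}}$ represents the purest recent layers [22].
- We assume $N_d=10^{13}\,\mathrm{cm^{-2}}$, at least 2.8 times the depletion charge $n_0w$. This gives $s^2\approx0.0075$.
- For the alloy we allow $\kappa/e=6\times10^{13}\,\mathrm{cm^{-2}}$, well above the $3.7\times10^{13}\,\mathrm{cm^{-2}}$ realized in Ref. [7].

**Table I.** Cylindrically bent GaN membranes, and the bound for graded AlGaN of the same $n_0$ and $d$. Mobilities are residual values in units of $10^3$ cm²/V s. The last row is experimental.

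| Structure | $h$ (nm) | $R$ (µm) | Surface strain | $n_0$ ($10^{17}$ cm⁻³) | $d$ (nm) | $N_s$ ($10^{12}$ cm⁻²) | Bent, $N_i=10^{16}$ cm⁻³ | Bent, $N_i=2\times10^{15}$ cm⁻³ | Graded AlGaN |
|---|---|---|---|---|---|---|---|---|---|
| 1 | 150 | 5 | ±1.5% | 10.2 | 82 | 8.4 | ≥ 34 | ≥ 120 | ≤ 7.4 |
| 2 | 300 | 10 | ±1.5% | 5.1 | 204 | 10.4 | ≥ 29 | ≥ 130 | ≤ 8.0 |
| 3 | 200 | 10 | ±1.0% | 5.1 | 104 | 5.3 | ≥ 28 | ≥ 110 | ≤ 14 |
| 4 | 600 | 30 | ±1.0% | 1.7 | 433 | 7.4 | ≥ 20 | ≥ 100 | ≤ 17 |
| Ref. [7] | – | flat | – | 11 | 75 | 7.2 | – | – | 3.0 |

In every case the lower bound for the membrane lies above the upper bound for the alloy. Structure 1 has nearly the density and width of the measured slab. Its mobility is at least eleven times the measured value at the lower purity, and forty times at the higher. Its sheet conductance is at least 45 mS, compared with 3.5 mS for the slab of Ref. [7] and 3.8 mS for the best graded sample of Ref. [3] at 30 K.

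The margin for Structure 1 tolerates large changes in the inputs. It remains above the alloy bound if $N_i$ rises to nearly $5\times10^{16}\,\mathrm{cm^{-3}}$, or if $V_0$ is halved. A tenfold increase in $N_d$ lowers Eq. (8) only to $1.8\times10^4$ cm²/V s. The advantage is smaller in dilute slabs such as Structure 4, where it depends on purity.

The two methods also scale differently. A graded layer needs more Al to hold more electrons, so $\bar\ell$ falls roughly as $1/N_s$. At fixed density, Eq. (9) then caps its conductance almost independently of its width. The bound (8) does not deteriorate with width, and the conductance of the membrane grows in proportion to $d$ until the strain limit is reached.

That strain limit is the main practical obstacle. Surface strains of 1.0% and 1.5% correspond to stresses of 3.6 and 5.4 GPa. For comparison, the top of a coherent 0–30% AlGaN grade already carries about 3.5 GPa, and GaN nanowires have shown tensile strengths of roughly 4–7.5 GPa [23]. Dislocation-free GaN membranes [24] and rolled-up nitride membranes [25] have both been made. We know of no membrane that combines the purity, thickness and curvature of Table I.

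Three further limits apply to the numbers.

1. Equation (8) omits dislocations and etch damage, which must be kept out of the measured region.
2. The value of $\beta$ is uncertain. The older constants of Ref. [26] give 0.68 C/m², and would require radii 17% smaller for the same $n_0$. Second-order piezoelectricity would tilt the doping profile. Its contribution is odd about the midplane, so it leaves the total bound charge unchanged.
3. The order-of-magnitude gain is a low-temperature result. Optical phonons dominate at 300 K. Removing the 30 K scattering rate from the best graded sample of Ref. [3] by Matthiessen's rule would raise its room-temperature mobility from 715 to about 985 cm²/V s. This figure is an estimate, not a bound.

For devices and for experiments on the three-dimensional electron gas, the method offers a bulk doping level that can be changed after growth. It also has a direct test. Shubnikov–de Haas oscillations should appear at the frequency $\hbar k_F^2/2e$, which is 32 T at $R=5\ \mu$m. The frequency should scale as $R^{-2/3}$, and the slab should vanish when the membrane is flattened. Reversing the curvature reverses the sign of Eq. (1), and gives acceptor-like doping with neither Mg nor an alloy. Equation (1) applies equally to pure AlN, which composition grading by its nature cannot dope.

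In conclusion, curvature supplies the uniform polarization charge of a graded nitride alloy inside a chemically pure crystal. The resulting electron slab is as wide and as dense as the original graded slabs, and it does not freeze out. Under the stated assumptions, its residual mobility exceeds the measured values by an order of magnitude, and it exceeds the upper bound for graded AlGaN of the same density and width.

---

**References**

[1] L. Pfeiffer, K. W. West, H. L. Stormer, and K. W. Baldwin, Appl. Phys. Lett. **55**, 1888 (1989).

[2] M. Shayegan, T. Sajoto, M. Santos, and C. Silvestre, Appl. Phys. Lett. **53**, 791 (1988).

[3] D. Jena *et al.*, Appl. Phys. Lett. **81**, 4395 (2002); arXiv:cond-mat/0204487.

[4] J. Simon, V. Protasenko, C. Lian, H. Xing, and D. Jena, Science **327**, 60 (2010).

[5] R. Adhikari *et al.*, Appl. Phys. Lett. **108**, 022105 (2016).

[6] M. Zhu *et al.*, Appl. Phys. Lett. **110**, 182102 (2017).

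[7] D. Jena *et al.*, Phys. Rev. B **67**, 153306 (2003); arXiv:cond-mat/0209664.

[8] J. Simon, A. Wang, H. Xing, S. Rajan, and D. Jena, Appl. Phys. Lett. **88**, 042109 (2006).

[9] S. Rajan, S. P. DenBaars, U. K. Mishra, H. Xing, and D. Jena, Appl. Phys. Lett. **88**, 042103 (2006).

[10] N. Pant *et al.*, arXiv:2207.02809 (2022).

[11] C. Majidi, Z. Chen, D. J. Srolovitz, and M. Haataja, J. Mech. Phys. Solids **58**, 73 (2010).

[12] Y. Gao and Z. L. Wang, Nano Lett. **9**, 1103 (2009).

[13] D. Vanderbilt, J. Phys. Chem. Solids **61**, 147 (2000).

[14] C. E. Dreyer, A. Janotti, C. G. Van de Walle, and D. Vanderbilt, Phys. Rev. X **6**, 021038 (2016).

[15] A. Polian, M. Grimsditch, and I. Grzegory, J. Appl. Phys. **79**, 3343 (1996).

[16] J. P. Ibbetson *et al.*, Appl. Phys. Lett. **77**, 250 (2000).

[17] M. Kohler, Z. Phys. **124**, 772 (1948); J. M. Ziman, *Electrons and Phonons* (Oxford, 1960), Chap. 7.

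[18] J. Friedel, Philos. Mag. **43**, 153 (1952).

[19] J. Błocki *et al.*, Ann. Phys. (N.Y.) **113**, 330 (1978).

[20] W. Walukiewicz, P. F. Hopkins, M. Sundaram, and A. C. Gossard, Phys. Rev. B **44**, 10909 (1991).

[21] D. C. Look *et al.*, "Electrical, optical, structural, and analytical properties of very pure GaN," Mater. Res. Soc. Symp. Proc. **743** (2003).

[22] S. Kaneki *et al.*, Appl. Phys. Lett. **124**, 012105 (2024).

[23] J. J. Brown *et al.*, Sens. Actuators A **166**, 177 (2011).

[24] R. T. ElAfandy *et al.*, Adv. Funct. Mater. **24**, 2305 (2014).

[25] Y. Mei *et al.*, ACS Nano **3**, 1663 (2009).

[26] F. Bernardini, V. Fiorentini, and D. Vanderbilt, Phys. Rev. B **56**, R10024 (1997).
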